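# The loop bracket without projectives: Hermann's question and the Fiorenza–Kowalzig conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volkov and Witherspoon showed that the loop bracket on the Ext-algebra of the unit of an exact monoidal category is a Gerstenhaber bracket when the unit has a projective power flat resolution. We remove the projectivity hypothesis and treat the squaring loop as well. We also allow coefficients in the weak monoidal centres. This proves the conjecture of Fiorenza and Kowalzig for all exact categories with exact tensor product, and shows that their hexagonal loop computes the bracket.

## 1. Introduction

### Known results

Schwede [Sch] described the bracket and the square on Hochschild cohomology by loops in categories of extensions. Hermann [H] used these loops to define operations on $\mathrm{Ext}^*_{\mathcal C}(\mathbf 1,\mathbf 1)$ for exact monoidal categories $\mathcal C$. He asked whether they satisfy the Gerstenhaber axioms [H, Question 5.2.15]. The best results known to me are the following.

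* Volkov and Witherspoon [VW, Theorem 5.3] answer the question for the bracket when $\mathbf 1$ has a projective resolution that is *power flat*, meaning that all its tensor powers are resolutions. They do not treat the square.
* Chain-level structures on $\mathrm{REnd}(\mathbf 1)$ were constructed for abelian monoidal categories by Shoikhet [Sh2, Sh3] and, with enough flat projectives, by Lowen and Van den Bergh [LV]. For biexact tensor products an abstract $E_2$-structure also follows from [NW]. These results do not evaluate Hermann's loops. An approach through extension categories of abelian categories is sketched in the preliminary preprint [Sh1].
* Fiorenza and Kowalzig [FK] conjecture that, under unspecified exactness conditions, $\mathrm{Ext}^*_{\mathcal C}(X,Z)$ is a Gerstenhaber algebra for every commuting pair $(X,Z)$. They prove this for modules over bialgebroids. In general they define a candidate bracket by a hexagonal loop, and leave even its bilinearity open. Schweigert and Woike [SW] construct such a structure for finite tensor categories.

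### Setting

Let $\Bbbk$ be a commutative ring. Let $\mathcal C$ be a $\Bbbk$-linear exact category with a $\Bbbk$-bilinear monoidal product. We take $\mathcal C$ small, enlarging the universe if necessary, and suppress associativity and unit constraints.

Complexes are bounded above and cohomologically graded, with $E_i=E^{-i}$. We use Koszul signs and put $\partial f=df-(-1)^{|f|}fd$. We write $f\equiv g$ if $f-g$ is a boundary.

A complex is *exact* if it is spliced from conflations. It is *acyclic* if it is homotopy equivalent to an exact complex, or equivalently if it is exact over the idempotent completion. The derived category $\mathsf D$, regarded as a graded category, computes Yoneda Ext [P, A.7].

We regard an $n$-extension $E$ of $X$ by $Z$ as a complex $Z\to E_{n-1}\to\dots\to E_0$ with an augmentation $\mu_E\colon E\to X$. Let $\pi_E\colon E\to Z$ be the closed map of degree $n$ given on $E_n=Z$ by the sign $\kappa_n=(-1)^{n(n-1)/2}$. The class of $E$ is
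$$\langle E\rangle=\pi_E\mu_E^{-1}\in \mathsf D^n(X,Z)=\mathrm{Ext}^n_{\mathcal C}(X,Z).$$
With this sign, splicing corresponds to composition.

We consider two conditions.

* **(K)** The tensor product of two acyclic complexes is acyclic.
* **(F)** There is a class $\mathcal P$ of quasi-isomorphisms $\mu_P\colon P\to\mathbf 1$, closed under tensor products, such that for every quasi-isomorphism $s\colon G\to \mathbf 1$ some member of $\mathcal P$ factors through $s$ up to homotopy.

Condition (F) holds both in Hermann's setting and in that of [VW], by Lemma 2.1.

A *central commutative monoid* is a monoid $(Z,\nabla,\eta)$ with natural maps $\sigma_M\colon Z\otimes M\to M\otimes Z$, not necessarily invertible, such that
$$\sigma_{\mathbf 1}=1,\qquad \sigma_{M\otimes N}=(1\otimes\sigma_N)(\sigma_M\otimes 1),\qquad \nabla\sigma_Z=\nabla,$$
$$\sigma_M(\eta\otimes1)=1\otimes\eta,\qquad \sigma_M(\nabla\otimes 1)=(1\otimes\nabla)(\sigma_M\otimes1)(1\otimes\sigma_M).$$
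A *central cocommutative comonoid* $(X,\Delta,\varepsilon)$, with maps $\tau_M\colon M\otimes X\to X\otimes M$, is the same structure in $\mathcal C^{\mathrm{op}}$. Following [FK], $(X,Z)$ is a *commuting pair* if $\sigma_X=\tau_Z$.

A *strict Gerstenhaber algebra* is a graded commutative algebra with a graded Lie bracket of degree $-1$ and maps $\mathrm{sq}$ from degree $2r$ to degree $4r-1$, subject to the following rules. For all $a,b,c$,
$$[c,ab]=[c,a]b+(-1)^{(|c|-1)|a|}a[c,b].\tag{1}$$
For odd $a$, $[a,a]=0$. For even $a,b$, arbitrary $c$ and $t\in\Bbbk$,
$$[[a,a],a]=0,\qquad \mathrm{sq}(ta)=t^2\,\mathrm{sq}\,a,\qquad \mathrm{sq}(a+b)=\mathrm{sq}\,a+\mathrm{sq}\,b+[a,b],\qquad [c,\mathrm{sq}\,a]=[[c,a],a],\tag{2}$$
$$\mathrm{sq}(ab)=a^2\,\mathrm{sq}(b)+\mathrm{sq}(a)\,b^2+a[a,b]b.\tag{3}$$

Finally, let $\theta\colon\pi_1\mathcal{E}xt^N_{\mathcal C}(X,Z)\to\mathrm{Ext}^{N-1}_{\mathcal C}(X,Z)$ be Retakh's isomorphism with Schwede's sign. It is recalled in §6.

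### The result

**Theorem.** *Assume one of the following.*

* **(A)** *$X=Z=\mathbf 1$, and* (F) *holds.*
* **(B)** *$(X,Z)$ is a commuting pair, the functors $-\otimes X$ and $-\otimes Z$ are exact, and* (K) *holds.*

*Give $\mathrm{Ext}^*_{\mathcal C}(X,Z)$ the product*
$$\alpha\beta=\nabla\circ(\alpha\otimes Z)\circ\sigma_X\circ(\beta\otimes X)\circ\Delta.\tag{4}$$

1. *This product is part of a strict Gerstenhaber algebra structure, defined in all degrees including $0$.*
2. *The product and bracket are induced by a brace algebra (homotopy G-algebra), hence by an $E_2$-algebra, with cohomology $\mathrm{Ext}^*_{\mathcal C}(X,Z)$.*
3. *Let $E$ and $F$ be extensions of $X$ by $Z$ of lengths $m,n\geq1$. Whenever the loop $\Omega(E,F)$ of Schwede, Hermann and Fiorenza–Kowalzig is defined (§7),*
$$\theta\,\Omega(E,F)=(-1)^m\,[\langle E\rangle,\langle F\rangle].$$
*Whenever $m$ is even and the squaring loop $\square(E)$ is defined, $\theta\,\square(E)=\mathrm{sq}\langle E\rangle$.*
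4. *In case* (A), *the bracket and square are given by a homotopy lifting formula that needs no projectives (Proposition 8.1). They do not depend on $\mathcal P$. The bracket agrees with that of* [VW] *when $\mathbf 1$ has a projective power flat resolution.*

In case (A), the product (4) is the Yoneda product. This case contains [VW, Theorem 5.3] and answers Hermann's question throughout his setting, for both operations. As in [Sch] and [VW], the loop bracket has to be normalized by a sign.

Case (B) applies to every commuting pair if all functors $-\otimes M$ are exact. If $\otimes$ is exact in each variable, then all the loops are defined, and naturality of $\tau$ turns (4) into the cup product $\nabla(\alpha\otimes Z)(X\otimes\beta)\Delta$ of [FK]. So their conjecture holds for all such categories, with their bracket.

The method is to replace the unit by a quasi-free algebra $J$ built from acyclic complexes. The derivations of $J$ form an acyclic complex, and the operations come from null-homotopies of inner derivations. The use of a (co)algebra resolving the unit is inspired by [NVW] and [LV]. We also use three classical devices: Kleisli categories of commutative monads, Bousfield localization by attaching cells, and the cone of the inner derivation map, as in Schlessinger–Stasheff deformation theory.

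## 2. The hypotheses

**Lemma 2.1.** *Condition* (K) *implies* (F). *Condition* (K) *holds in each of the following cases.*

* (a) *All functors $-\otimes M$ are exact, or all functors $M\otimes-$ are exact.*
* (b) *The tensor product of any two extensions of $\mathbf 1$ by $\mathbf 1$ is an extension.*

*Condition* (F) *also holds in the following case.*

* (c) *The unit has a projective power flat resolution $P$.*

Case (b) is the condition under which Hermann's bracket is defined; see [VW, Remark 4.4].

*Proof.* Assume (K). If $\mu,\mu'$ are quasi-isomorphisms to $\mathbf 1$ with cones $N,N'$, then the cone of $\mu\otimes\mu'$ is built by shifts and cones from $N$, $N'$ and $N\otimes N'$. So we may take for $\mathcal P$ all quasi-isomorphisms to $\mathbf 1$.

It suffices to check (K) for bounded exact complexes $N,N'$. Indeed, in any finite range of degrees, the tensor product of two exact complexes agrees with the tensor product of suitable bounded exact truncations.

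In case (a), $N\otimes N'$ is an iterated cone of exact complexes.

In case (b), shift $N$ and $N'$ into homological degrees $0,\dots,n-1$, and add each of them to the split $n$-extension of $\mathbf 1$ by $\mathbf 1$. Call the results $E$ and $F$. Then $N\otimes N'$ is a summand of the acyclic cone of $E\otimes F\to\mathbf 1$.

In case (c), take $\mathcal P=\{\mu_P^{\otimes r}:r\ge1\}$. Maps from $P$ lift through quasi-isomorphisms up to homotopy. ∎

**Example 2.2.** Some hypothesis is necessary. Let $\Bbbk$ be a field of characteristic $\neq2$. Let $\mathcal C$ be the category of finite-dimensional $\Bbbk[x]$-modules, with $x$ primitive, and put $\Lambda=\Bbbk[x]/(x^2)$. Take as conflations the short exact sequences that stay exact under $\mathrm{Hom}(\Lambda,-)$. Then $\cdots\xrightarrow{x}\Lambda\xrightarrow{x}\Lambda$ is a projective resolution of $\mathbf 1$. Hence $\mathrm{Ext}^*(\mathbf 1,\mathbf 1)=\Bbbk[t]$ with $|t|=1$, which is not graded commutative.

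## 3. Absorbing the coefficients

Let $\mathcal C_Z$ be the Kleisli category of the monad $-\otimes Z$. It has the objects of $\mathcal C$, and
$$\mathcal C_Z(M,N)=\mathcal C(M,N\otimes Z),\qquad g\circ f=(1\otimes\nabla)(g\otimes1)f.$$
It is additive. The functor $\mathcal C\to\mathcal C_Z$, $f\mapsto f\otimes\eta$, has right adjoint $M\mapsto M\otimes Z$. We omit the former functor from the notation. Let $\zeta\in\mathcal C_Z(Z,\mathbf 1)$ be the counit, given by $1_Z$.

**Lemma 3.1.** *The category $\mathcal C_Z$ is monoidal and $\mathcal C\to\mathcal C_Z$ is strict monoidal. In $\mathcal C_Z$,*
$$\zeta\otimes\zeta=\zeta\nabla,\qquad(1_M\otimes\zeta)\sigma_M=\zeta\otimes1_M.$$
*If $(X,Z)$ is a commuting pair, then $X$ is a central cocommutative comonoid in $\mathcal C_Z$.*

*Proof.* For $f\colon M\to N\otimes Z$, define its tensor product with an object $L$ to be $1_L\otimes f$ on the left, and $(1\otimes\sigma_L)(f\otimes1_L)$ on the right. Compatibility of $\sigma$ with $\eta$ and $\nabla$ makes these operations functorial. The formulas for $\sigma_{\mathbf 1}$ and $\sigma_{M\otimes N}$ make them unital and associative.

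Given $g\colon M'\to N'\otimes Z$, naturality of $\sigma$ shows that the two sides of the interchange law are
$$(1\otimes\nabla)(1\otimes\sigma_{N'}\otimes1)(f\otimes g)\quad\text{and}\quad(1\otimes\nabla\sigma_Z)(1\otimes\sigma_{N'}\otimes1)(f\otimes g).$$
They agree because $\nabla\sigma_Z=\nabla$. The identities for $\zeta$ follow from the definitions.

For the last claim, only naturality of $\tau$ needs checking. Since $\sigma_X=\tau_Z$,
$$(\tau_N\otimes1)(1\otimes\sigma_X)(f\otimes1)=\tau_{N\otimes Z}(f\otimes1)=(1\otimes f)\tau_M.\qquad∎$$

We also need the dual construction. Let $X$ be a central cocommutative comonoid in a monoidal dg category $\mathcal K$, with closed structure maps of degree $0$. The dual proof, with Koszul signs, gives a monoidal dg category $\mathcal K_X$ with
$$\mathcal K_X(M,N)=\mathcal K(M\otimes X,N),$$
and a strict monoidal dg functor $\mathcal K\to\mathcal K_X$. Its composition and tensor product are
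$$g(f\otimes1)(1\otimes\Delta)\qquad\text{and}\qquad(f\otimes g)(1\otimes\tau\otimes1)(1\otimes\Delta).$$

## 4. A quasi-free model of the unit

From now on assume (A) or (B). Let $\mathcal A$ be the monoidal dg category of complexes over $\mathcal C_Z$. Let $\mathcal M\subset\mathcal A$ be generated, under shifts, cones and homotopy equivalence, by the acyclic complexes over $\mathcal C$.

In case (B), put $\mathcal N=\mathcal M$. In case (A), let $\mathcal N\subset\mathcal M$ be generated in the same way by the cones of the members of $\mathcal P$. Call a chain map *good* if its cone lies in $\mathcal N$. We write $\mathcal A/\mathcal N$ and $\mathcal A/\mathcal M$ for the Verdier quotients of the homotopy category, with graded morphisms.

**Lemma 4.1.**

* (i) *$\mathcal N\otimes\mathcal N\subset\mathcal N$ and $\mathcal N\otimes X\subset\mathcal N$.*
* (ii) *For a complex $G$ over $\mathcal C$, composition with $\zeta$ gives $\mathsf D(G,Z)\cong(\mathcal A/\mathcal M)(G,\mathbf 1)$.*
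* (iii) *The map $(\mathcal A/\mathcal N)(X,\mathbf 1)\to(\mathcal A/\mathcal M)(X,\mathbf 1)$ is bijective.*

*Proof.* (i) It suffices to check generators. In case (B) this is the hypothesis. In case (A), let $\mu_P,\mu_Q\in\mathcal P$. The map $\mu_P\otimes 1\colon P\otimes Q\to Q$ is good by two-out-of-three. Hence $\mathrm{cone}(\mu_P)\otimes Q\in\mathcal N$, and therefore $\mathrm{cone}(\mu_P)\otimes\mathrm{cone}(\mu_Q)\in\mathcal N$.

(ii) Since $-\otimes Z$ is exact, the right adjoint $\mathcal C_Z\to\mathcal C$ sends $\mathcal M$ to acyclic complexes. So the adjunction descends to the quotients.

(iii) Only case (A) needs proof. By (F), every fraction can be written with denominator in $\mathcal P$, so the map is onto. Suppose $s\colon G\to\mathbf 1$ is good and $fs^{-1}$ vanishes in $\mathsf D$. Then $ft\equiv0$ for some quasi-isomorphism $t$. Choose $w$ with $stw\equiv\mu_P\in\mathcal P$. Then $tw$ is good and $ftw\equiv0$. ∎

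### Twisted sums

Let $\mathcal K$ be the following dg category. An object is a set-indexed formal sum $W=\bigoplus W_i$ of objects of $\mathcal A$, together with a twisting $\delta$. A morphism of degree $d$ is a matrix of degree $d$ maps $W_i\to W'_j$, with finitely many nonzero entries for each $i$.

Write $\partial_0$ for the entrywise differential. The twisting is an endomorphism of degree $1$ with $\partial_0\delta+\delta^2=0$, and
$$\partial f=\partial_0f+\delta f-(-1)^{|f|}f\delta.$$
The tensor product distributes over sums and has twisting $\delta\otimes1+1\otimes\delta$. Thus $\mathcal K$ is a monoidal dg category containing $\mathcal A$. Applying $\tau$ summand by summand makes $X$ a central cocommutative comonoid in $\mathcal K$.

Call $W$ *ordered* if its summands can be well ordered so that $\delta$ maps each summand into the sum of earlier ones. Call $W$ *cellular* if in addition all $W_i$ lie in $\mathcal N$. By Lemma 4.1(i), cellular objects are closed under tensor products and under $-\otimes X$.

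For $\mathcal S=\mathcal N$ or $\mathcal M$, call $Y\in\mathcal K$ *$\mathcal S$-local* if $\mathcal K(N,Y)$ is acyclic for all $N\in\mathcal S$.

**Lemma 4.2.**

* (i) *If $W$ is cellular and $Y$ is $\mathcal N$-local, then $\mathcal K(W,Y)$ is acyclic.*
* (ii) *Let $Y$ be ordered and $\mathcal S$-local, with first summand $u\colon\mathbf 1\to Y$ and all other summands in $\mathcal S$. Then $u$ induces $(\mathcal A/\mathcal S)(G,\mathbf 1)\cong H^*\mathcal K(G,Y)$ for all $G\in\mathcal A$.*

*Proof.* (i) Given a closed $f$, we solve $\partial g=f$ by transfinite induction. On $W_i$ we must solve
$$\partial(g|_{W_i})=(f+(-1)^{|g|}g\delta)|_{W_i}.$$
The right side involves $g$ only on earlier summands, and it is closed by the induction hypothesis. So it is a boundary.

(ii) The cohomological functor $H^*\mathcal K(-,Y)$ kills $\mathcal S$, so it factors through $\mathcal A/\mathcal S$. The map in question sends $fs^{-1}$ to the class of a cocycle $a$ with $as\equiv uf$.

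By induction on the order, every finite set of summands lies in a finite $\delta$-stable sum $Y'\subset Y$ containing $\mathbf 1$. Such a $Y'$ is isomorphic to its totalization in $\mathcal A$, and $u'\colon\mathbf 1\to Y'$ is invertible in $\mathcal A/\mathcal S$.

Every map from $G$ to $Y$ lands in some $Y'$. So a cocycle $a$ is the image of $u'^{-1}a$. If $uf$ is a boundary, it is a boundary in some $Y'$, and then $f=0$ in $\mathcal A/\mathcal S$. ∎

### The algebra $J$

We construct algebras $\mathbf 1=J_0\subset J_1\subset\cdots$ in $\mathcal K$. A *letter of level $r+1$* is a pair $i=(N_i,f_i)$, where $N_i\in\mathcal N$ and $f_i\colon N_i\to J_r$ is closed of degree $1$. Put
$$J_{r+1}=\bigoplus N_{i_1}\otimes\dots\otimes N_{i_s},$$
summed over all words in letters of level at most $r+1$. The empty word gives the unit $u\colon\mathbf 1\to J_{r+1}$, and concatenation gives the multiplication $\nu$.

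A *derivation* is a map $D$ with $D\nu=\nu(D\otimes1+1\otimes D)$. It is determined by its restrictions to the letters, and these can be chosen freely.

Let $\delta$ be the derivation with $\delta|_{N_i}=f_i$. Then $\partial_0\delta+\delta^2$ is a derivation whose restriction to $N_i$ is $\partial f_i=0$. Hence $J_{r+1}$ is an object of $\mathcal K$, and $\nu$ and $u$ are closed. The inclusion $\iota_i$ of the one-letter word $N_i$ satisfies $\partial\iota_i=f_i$.

Put $J=\bigcup J_r$. A closed map from an object of $\mathcal N$ to $J$ lands in some $J_r$, and after a shift it is one of the $f_i$. So $J$ is $\mathcal N$-local.

To see that $J$ is ordered, assign to a word the sequence $(n_1,n_2,\dots)$, where $n_r$ counts its letters of level $r$. Compare two such sequences at the last place where they differ. This is a well-order, and $\delta$ strictly decreases it. By Lemma 4.1(i), the quotient $\bar J=J/\mathbf 1$ is cellular.

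We also need an $\mathcal M$-local object $\hat J\supset J$, which is not required to be an algebra. For every closed map $f\colon M\to J$ of degree $1$ with $M\in\mathcal M$, adjoin a summand $M$ with $\delta|_M=f$. Repeat this countably many times and call the union $\hat J$.

Put $z=u\zeta\colon Z\to J$ and $A=\mathcal K(X,J)$. Lemmas 4.1 and 4.2 give
$$\mathsf D(G,Z)\cong H^*\mathcal K(G,\hat J),\qquad H^*A\cong H^*\mathcal K(X,\hat J)\cong\mathrm{Ext}^*_{\mathcal C}(X,Z).\tag{5}$$
A fraction $\pi\mu^{-1}$ corresponds to a cocycle $a$ exactly when $z\pi\equiv a\mu$. If $\mu\colon G\to X$ is good, then $\mu^*\colon A\to\mathcal K(G,J)$ is a quasi-isomorphism. In that case both $a$ and the homotopy can be taken with values in $J$.

For maps $f,g$ to $J$ in $\mathcal K$, write $f\cdot g=\nu(f\otimes g)$. Lemma 3.1 gives
$$z\cdot z=z\nabla,\qquad (h\cdot z)\sigma_E=z\cdot h\tag{6}$$
for any complex $E$ over $\mathcal C$ and any $h\colon E\to J$. The complex $A$ is a dg algebra with product $ab=(a\cdot b)\Delta$.

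**Lemma 4.3.** *Under* (5), *the product of $A$ induces* (4).

*Proof.* Let $b\in A$ represent $\beta=\pi\mu^{-1}$, with $\mu$ good. Let $Y\in\{X,Z\}$, and let $w\colon J\otimes Y\to J$ be closed. Then
$$w(b\otimes1)(\mu\otimes1)\equiv w(z\otimes1)(\pi\otimes1).$$
So the class of $w(b\otimes1)$ is the class of $w(z\otimes1)$ composed with $\beta\otimes Y$.

Let $a$ represent $\alpha$. Applying this observation to $a$ and $w=1_J\cdot z$ shows that $a\cdot z$ represents $\nabla(\alpha\otimes Z)$. Now apply it to $b$ and $w=(a\cdot1_J)\tau_J$. Here
$$w(z\otimes1)=(a\cdot z)\sigma_X,\qquad w(b\otimes1)\Delta=(a\cdot b)\tau_X\Delta=ab,$$
and the claim follows. ∎

## 5. The operations

In this section all compositions and tensor products are taken in $\mathcal K_X$. There $J$ is again an algebra, and $A=\mathcal K_X(\mathbf 1,J)$. A morphism out of $J$ is still an arbitrary family of morphisms out of its summands. So derivations are still freely determined on letters.

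The dg algebra $\mathrm{End}(J)=\mathcal K_X(J,J)$ acts on $A$ by composition, written $D(a)$. Define
$$\mathfrak e=\{\psi\in\mathrm{End}(J):\psi(u)=0\},$$
and let $\mathfrak g$ be the dg Lie algebra of derivations of $J$. Since $u=\nu(u\otimes u)$, we have $\mathfrak g\subset\mathfrak e$.

**Lemma 5.1.** *The complexes $\mathfrak e$ and $\mathfrak g$ are acyclic.*

*Proof.* The complex $\mathfrak e=\mathcal K(\bar J\otimes X,J)$ is acyclic by Lemma 4.2(i).

Let $T\in\mathfrak g$ be closed of degree $d$. Suppose we have a derivation $D\colon J_r\to J$ with $\partial D=T|_{J_r}$; for $r=0$ take $D=0$. For a letter $i$ of level $r+1$, the map $T\iota_i+(-1)^{d-1}Df_i$ has differential
$$(-1)^dTf_i+(-1)^{d-1}Tf_i=0.$$
Since $\mathcal K(N_i\otimes X,J)$ is acyclic, this map equals $\partial g_i$ for some $g_i$. Extend $D$ to $J_{r+1}$ by $D\iota_i=g_i$. The derivation $\partial D-T$ vanishes on all letters of level at most $r+1$, hence on $J_{r+1}$. Induction on $r$ gives $T=\partial D$. ∎

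For $a\in A$ put
$$L_a=\nu(a\otimes1),\qquad R_a=\nu(1\otimes a),\qquad \mathrm{ad}_a=L_a-R_a.$$
Associativity shows that $\mathrm{ad}_a\in\mathfrak g$. For $D\in\mathfrak g$ and $b\in A$, associativity and the Leibniz rule give
$$\partial\,\mathrm{ad}_a=\mathrm{ad}_{\partial a},\qquad[D,\mathrm{ad}_a]=\mathrm{ad}_{D(a)},\qquad \mathrm{ad}_a(b)=ab-(-1)^{|a||b|}ba,\tag{7}$$
$$\mathrm{ad}_{ab}=L_a\,\mathrm{ad}_b+(-1)^{|a||b|}R_b\,\mathrm{ad}_a.\tag{8}$$

A *lifting* of a cocycle $a\in A$ is an element $\psi\in\mathfrak e$ with
$$\partial\psi=(-1)^{|a|-1}\mathrm{ad}_a.$$
By Lemma 5.1, any two liftings differ by a boundary, and there is a lifting $D_a$ that is a derivation. For cocycles $a,b$ of degrees $m,n$, define
$$[a,b]=D_a(b)-(-1)^{(m-1)(n-1)}D_b(a),\qquad \mathrm{sq}(a)=D_a(a)\quad(m\text{ even}).\tag{9}$$
Using other liftings, whether derivations or not, changes these expressions only by boundaries.

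### Proof of part 1

*Commutativity.* We have $\partial(D_a(b))=(-1)^{m-1}\mathrm{ad}_a(b)$, so $H^*A$ is graded commutative.

*The Lie identities.* Consider pairs $(D,a)\in\mathrm{End}(J)\oplus A$ with $|a|=|D|+1$, graded by $|D|$. They form a graded associative algebra under
$$(D,a)(D',b)=(DD',D(b)).$$
The pairs with $D\in\mathfrak g$ form a submodule $\mathfrak l$. It is closed under graded commutators and under squares of odd elements. Put
$$d(D,a)=(\partial D+(-1)^{|a|}\mathrm{ad}_a,\ \partial a).$$

The first identity in (7) gives $d^2=0$. Moreover $d$ is a derivation of the commutator. For two elements of $\mathfrak g$ this is clear. For one element of $\mathfrak g$ and one of $A$, it follows from the second identity in (7). For two elements of $A$, it is the identity $\mathrm{ad}_a(b)+(-1)^{|a||b|}\mathrm{ad}_b(a)=0$.

Since $\mathfrak g$ is acyclic, projection gives $H^{r}\mathfrak l\cong H^{r+1}A$. The cocycles of $\mathfrak l$ are the pairs $(D_a,a)$, and their commutator projects to (9). So (9) defines a graded Lie bracket of degree $-1$ on $H^*A$.

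*The square.* Let $a$ be an even cocycle. Then
$$\partial(D_a(a))=-\mathrm{ad}_a(a)=0,\qquad \partial(D_a^2)=[D_a,\mathrm{ad}_a]=\mathrm{ad}_{D_a(a)}.$$
Hence $(D_a,a)^2$ is a cocycle of $\mathfrak l$ that projects to $\mathrm{sq}(a)$. The identities (2), and $[a,a]=0$ for odd $a$, now follow from the corresponding identities for commutators and odd squares in a graded associative algebra.

If $a=\partial c$, then $-\mathrm{ad}_c$ is a lifting of $a$, and $-\mathrm{ad}_c(\partial c)=\partial(c^2)$. Together with the formula for $\mathrm{sq}(a+b)$, this shows that $\mathrm{sq}$ is well defined on cohomology.

*Compatibility with the product.* By (8),
$$\psi=L_aD_b+(-1)^{mn}R_bD_a$$
is a lifting of $ab$. For a cocycle $c$ of degree $l$,
$$\psi(c)=aD_b(c)+(-1)^{n(l-1)}D_a(c)\,b,\qquad D_c(ab)=D_c(a)\,b+(-1)^{(l-1)m}aD_c(b).$$
Substituting these into $[c,ab]\equiv D_c(ab)-(-1)^{(l-1)(m+n-1)}\psi(c)$ gives (1). For even $m,n$, taking $c=ab$ gives
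$$\mathrm{sq}(ab)\equiv aD_b(ab)+D_a(ab)\,b=a^2D_b(b)+D_a(a)\,b^2+a\bigl(D_a(b)+D_b(a)\bigr)b,$$
which is (3). ∎

### Proof of part 2

The complexes $\mathcal K_X(J^{\otimes r},J)$ form a nonsymmetric dg operad with multiplication $\nu$ and unit $u$. Its normalized Hochschild complex is
$$CH=\prod_{r\ge0}\mathcal K_X(\bar J^{\otimes r},J)[-r].$$
The Hochschild complex of an operad with multiplication is a brace algebra [GV]. The operad governing these algebras is a model for chains on the little discs operad [MS].

Projection to $r=0$ is a map of dg algebras $CH\to A$. Each factor with $r\geq1$ is acyclic by Lemma 4.2(i). So from a cocycle in the kernel we can remove the component of lowest arity by subtracting a boundary. Repeating this converges in the product. Hence $CH\to A$ is a quasi-isomorphism.

To compare brackets, let $s$ denote suspension, and regard $CH[1]$ as consisting of maps $(sJ)^{\otimes r}\to sJ$. Its differential is $\partial+[b_2,-]$, where $b_2=s\nu(s^{-1}\otimes s^{-1})$. For $D\in\mathfrak g$ and $a\in A$,
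$$[b_2,sDs^{-1}]=0,\qquad [b_2,sa]=(-1)^{|a|-1}s\,\mathrm{ad}_a\,s^{-1}.$$
Therefore $(D,a)\mapsto(-1)^{|D|}(sDs^{-1}+sa)$ is a map of dg Lie algebras $\mathfrak l\to CH[1]$. It is compatible with the projections to arity $0$, so the bracket of $CH$ induces (9). ∎

## 6. A formula for Retakh's isomorphism

We return to $\mathcal K$. A *roof* of degree $N$ is a complex $G$ over $\mathcal C$ with a quasi-isomorphism $\mu\colon G\to X$ and a closed map $\pi\colon G\to Z$ of degree $N$. A morphism of roofs is a chain map commuting strictly with $\mu$ and $\pi$. Extensions and their morphisms are examples.

A *trivialization* of a roof is a pair $(a,h)$, where $a\colon X\to\hat J$ is a cocycle and $h\colon G\to\hat J$ satisfies
$$\partial h=z\pi-a\mu.$$
Trivializations exist by (5).

Let $\phi\colon G\to G'$ be a morphism of roofs with trivializations $(a,h)$ and $(a',h')$. Then $\partial(h'\phi-h)=(a-a')\mu$. Since $\mu^*\colon\mathcal K(X,\hat J)\to\mathcal K(G,\hat J)$ is a quasi-isomorphism, there is a map $t(\phi)\colon X\to\hat J$ of degree $N-1$, unique modulo boundaries, such that
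$$\partial t(\phi)=a-a',\qquad h'\phi-h\equiv t(\phi)\mu.\tag{10}$$
Uniqueness gives $t(\phi'\phi)\equiv t(\phi')+t(\phi)$.

Given a closed zigzag of roofs, trivialize its vertices. Add $t(\phi)$ for each arrow traversed forwards, and subtract it for each arrow traversed backwards. The sum is a cocycle. We call its class in $\mathrm{Ext}^{N-1}_{\mathcal C}(X,Z)$ the *holonomy* of the zigzag.

By additivity of $t$, two closed zigzags joined by a commutative ladder of morphisms have the same holonomy. Taking identity maps as rungs shows that the holonomy is independent of the trivializations. Additivity also shows that it defines a homomorphism on $\pi_1(\mathcal Ext^N_{\mathcal C}(X,Z),G)$.

We now recall Hermann's form of Retakh's isomorphism for $N\ge2$. Let $O$ be the split $N$-extension. For an $(N-1)$-extension $F$, let $\bar F$ be the $N$-extension
$$Z\to F_{N-2}\to\dots\to F_0\xrightarrow{(\mu_F,-\mu_F)^T}X\oplus X,\qquad\mu_{\bar F}=(1\ \ 1).$$
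There are morphisms $\phi_1,\phi_2\colon O\to\bar F$ that agree outside degree $0$, where they are the two inclusions of $X$. Let $\gamma_G(F)$ be the Baer sum of the loop $\phi_1^{-1}\phi_2$ with $G$. Then
$$\gamma_G\colon\mathrm{Ext}^{N-1}_{\mathcal C}(X,Z)\to\pi_1(\mathcal Ext^N_{\mathcal C}(X,Z),G)$$
is an isomorphism for every exact category ([H, §3.1], [VW, Corollary 3.2]). We put $\theta=(-1)^{N-1}\gamma_G^{-1}$. This is Schwede's sign, by [VW, Lemma 3.5].

**Proposition 6.1.** *The holonomy equals $\theta$.*

*Proof.* Let $(c,H)$ trivialize $\bar F$. We have $\phi_2-\phi_1=j\mu_O$, where $j=(-1,1)^T\colon X\to\bar F$. Since $\pi_{\bar F}j=0$ and $\mu_{\bar F}j=0$, the map $Hj$ is a cocycle.

A Baer sum $G'+G$ receives a natural morphism from the roof $G'\times_XG$, where $\pi=\pi_{G'}\mathrm{pr}_1+\pi_G\mathrm{pr}_2$. If $(a,h)$ trivializes $G$, then $(c+a,\ H\mathrm{pr}_1+h\,\mathrm{pr}_2)$ trivializes $\bar F\times_XG$. Its pullbacks along $\phi_2\times1$ and $\phi_1\times1$ differ by $Hj\mu$. So the holonomy of $\gamma_G(F)$ is the class of $Hj$.

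Let $s\colon F\to\bar F$ be the map of degree $-1$ given by $(-1)^i$ on $F_i=\bar F_{i+1}$. Then $\partial s=-j\mu_F$ and $\mu_{\bar F}s=0$. Also $\pi_{\bar F}s=\pi_F$, because $(-1)^{N-1}\kappa_N=\kappa_{N-1}$. Hence
$$\partial(Hs)=z\pi_F-(-1)^{N-1}Hj\,\mu_F.$$
Thus $Hj$ represents $(-1)^{N-1}\langle F\rangle$, as required. ∎

## 7. The loops

### Definition

Let $E$ and $F$ be extensions of $X$ by $Z$ of lengths $m$ and $n$, and put $\epsilon=(-1)^{mn}$. We define three complexes, each with a map $\mu$ to $X\otimes X$ and a map $\pi$ of degree $m+n$ to $Z\otimes Z$.

* The complex $E\otimes F$ has $\mu=\mu_E\otimes\mu_F$ and $\pi=\pi_E\otimes\pi_F$.
* The complex $S_{E,F}$ is universal for closed maps $p\colon S_{E,F}\to E\otimes Z$ of degree $n$ and $q\colon S_{E,F}\to X\otimes F$ of degree $0$ satisfying $(\mu_E\otimes1)p=(1\otimes\pi_F)q$. It has $\mu=(1\otimes\mu_F)q$ and $\pi=(\pi_E\otimes1)p$.
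* The complex $S'_{E,F}$ is universal for closed maps $p'\colon S'_{E,F}\to Z\otimes F$ of degree $m$ and $q'\colon S'_{E,F}\to E\otimes X$ of degree $0$ satisfying $(1\otimes\mu_F)p'=(\pi_E\otimes1)q'$. It has $\mu=(\mu_E\otimes1)q'$ and $\pi=\epsilon(1\otimes\pi_F)p'$.

These fibre products exist because $\pi_E$ and $\pi_F$ are projections onto direct summands.

Write $\epsilon G$ for $G$ with $\pi$ multiplied by $\epsilon$. Via $\epsilon1_G$, this is isomorphic to $G$ with $\mu$ multiplied by $\epsilon$, which is the convention of [VW].

The complex $S_{E,F}$ is the splice $(E\otimes Z)\#(X\otimes F)$. Indeed, take $p$ to be $\kappa_n(-1)^{nj}$ on $E_j\otimes Z$. Then $\pi$ is $\kappa_m\kappa_n\epsilon=\kappa_{m+n}$ on the last term, as our convention requires. Likewise $S'_{E,F}=\epsilon\bigl((Z\otimes F)\#(E\otimes X)\bigr)$.

Define chain maps $\lambda\colon E\otimes F\to S_{E,F}$, $\rho\colon E\otimes F\to S'_{E,F}$ and $\omega_{E,F}\colon\epsilon S'_{F,E}\to S_{E,F}$ by
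$$\begin{aligned}
p\lambda&=1\otimes\pi_F,& p'\rho&=\pi_E\otimes1,& p\,\omega_{E,F}&=\sigma_Ep',\\
q\lambda&=\mu_E\otimes1,& q'\rho&=1\otimes\mu_F,& q\,\omega_{E,F}&=\tau_Fq'.
\end{aligned}$$
The map $\omega$ exists because $\sigma_X=\tau_Z$. The maps $\lambda$ and $\rho$ commute with $\mu$ and $\pi$, while $\mu\omega=\tau_X\mu$ and $\pi\omega=\sigma_Z\pi$. We obtain a hexagon, traversed from left to right:
$$S_{E,F}\xleftarrow{\lambda}E\otimes F\xrightarrow{\rho}S'_{E,F}\xrightarrow{\omega_{F,E}}\epsilon S_{F,E}\xleftarrow{\lambda}\epsilon(F\otimes E)\xrightarrow{\rho}\epsilon S'_{F,E}\xrightarrow{\omega_{E,F}}S_{E,F}.\tag{11}$$

We say that *the loop is defined* if all six vertices are extensions of $X\otimes X$ by $Z\otimes Z$. This is automatic if $\otimes$ is exact in each variable. For the splices it is then clear. For $E\otimes F$, the kernel of $\mu$ is an extension of the exact complexes $(\ker\mu_E)\otimes X$ and $E\otimes\ker\mu_F$.

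Pull back each vertex along $\Delta$ and push out along $\nabla$. Since $\tau_X\Delta=\Delta$ and $\nabla\sigma_Z=\nabla$, the result is a loop $\Omega(E,F)$ in $\mathcal Ext^{m+n}_{\mathcal C}(X,Z)$. This is the hexagon of [FK], with the sign $\epsilon$ made explicit. If $X=Z=\mathbf 1$, the maps $\omega$ are identities, and it is the diamond of Schwede and Hermann.

If $E=F$ and $m$ is even, the first three arrows of (11) already give a loop. This is the squaring loop $\square(E)$.

### Proof of part 3

**Step 1: reduction to good roofs.** In case (B), $\mu_E$ and $\mu_F$ are already good.

In case (A), choose $w\colon P\to E$ with $\mu_Ew\equiv\mu_P\in\mathcal P$. Let $B$ be the contractible complex $\mathbf 1\xrightarrow{1}\mathbf 1$ in degrees $-m$ and $1-m$. It has a unique chain map to $E$ that is the identity in degree $-m$. Give $E'=P\oplus B$ the roof structure induced by its map to $E$. Then $\mu_{E'}$ is good, and $\pi_{E'}$ is a projection onto a direct summand. Construct $F'\to F$ in the same way.

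The hexagon (11) makes sense for $E',F'$, and its vertices are roofs. For the tensor products this holds because $\mathcal P$ is closed under $\otimes$. For the other vertices it holds because $q$ and $q'$ are base changes of quasi-isomorphisms along degreewise split epimorphisms. By functoriality, a commutative ladder joins this hexagon to that of $E,F$. So we may replace $E,F$ by $E',F'$. For the squaring loop we take $F'=E'$.

In both cases we now have cocycles $a,b\in A$ representing $\langle E\rangle,\langle F\rangle$, and maps $h\colon E\to J$ and $k\colon F\to J$ with
$$\partial h=z\pi_E-a\mu_E,\qquad\partial k=z\pi_F-b\mu_F.$$

**Step 2: trivializing the vertices.** For a vertex $G$ of (11), its pullback $G\Delta$ is a roof with second map $\nabla\pi$. It maps naturally to the corresponding vertex of $\Omega(E,F)$. So we may compute the holonomy on the roofs $G\Delta$.

Suppose $H\colon G\to J$ satisfies
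$$\partial H=z\nabla\pi-(a\cdot b)\mu.\tag{12}$$
Then the restriction of $H$ to $G\Delta$ is a trivialization with cocycle $ab$.

On $S_{E,F}$ and $S'_{E,F}$ respectively, put
$$H_{E,F}=(h\cdot z)p+(-1)^m(a\cdot k)q,\qquad H'_{E,F}=\epsilon(z\cdot k)p'+(h\cdot b)q'.$$
Their differentials are
$$\begin{aligned}
\partial H_{E,F}&=(z\cdot z)\pi-(a\cdot z)(\mu_E\otimes1)p+(a\cdot z)(1\otimes\pi_F)q-(a\cdot b)\mu,\\
\partial H'_{E,F}&=(z\cdot z)\pi-\epsilon(z\cdot b)(1\otimes\mu_F)p'+\epsilon(z\cdot b)(\pi_E\otimes1)q'-(a\cdot b)\mu.
\end{aligned}$$
In each line the middle terms cancel. By (6), both maps satisfy (12).

On $E\otimes F$ we use $H_{E,F}\lambda$. On the other three vertices we use $\epsilon$ times the corresponding maps for $(F,E)$, with cocycle $\epsilon\,ba$.

**Step 3: the arrows $\lambda$ and $\rho$.** By our choice, $t(\lambda)\equiv0$. Moreover
$$\begin{aligned}
H_{E,F}\lambda-H'_{E,F}\rho&=h\cdot z\pi_F+(-1)^ma\mu_E\cdot k-(-1)^mz\pi_E\cdot k-h\cdot b\mu_F\\
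&=(-1)^{m-1}\partial(h\cdot k).
\end{aligned}$$
So $t(\rho)\equiv0$. The same holds for $(F,E)$.

**Step 4: the arrows $\omega$.** In terms of $\mathcal K$, both $\mathrm{ad}_a$ and $D_a$ are maps $J\otimes X\to J$, and
$$\mathrm{ad}_a=(a\cdot1_J)\tau_J-1_J\cdot a,\qquad D_a\circ(u\otimes1)=0,\qquad D_a(b)=D_a\circ(b\otimes1)\Delta.$$
On $S'_{F,E}$, the terms involving $p'$ cancel by (6). Using naturality of $\tau$, we get
$$\begin{aligned}
H_{E,F}\,\omega_{E,F}-\epsilon H'_{F,E}
&=(-1)^m\bigl((a\cdot k)\tau_F-(-1)^{m(n-1)}k\cdot a\bigr)q'\\
&=(-1)^m\,\mathrm{ad}_a\circ(k\otimes1)q'\\
&=-(\partial D_a)\circ(k\otimes1)q'\\
&\equiv(-1)^{m-1}D_a\circ(\partial k\otimes1)q'\\
&=(-1)^mD_a\circ(b\otimes1)\mu.
\end{aligned}$$
The last equality holds because $z\pi_F$ factors through $u$.

After restriction to the pullback along $\Delta$, the last line becomes $(-1)^mD_a(b)\,\mu$. Also $\partial\bigl((-1)^mD_a(b)\bigr)=\epsilon\,ba-ab$. So both conditions in (10) hold, and
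$$t(\omega_{E,F})\equiv(-1)^mD_a(b).$$
Exchanging $E$ and $F$ and multiplying by $\epsilon$ gives
$$t(\omega_{F,E})\equiv\epsilon(-1)^nD_b(a).$$

**Step 5: the sum.** The holonomy of $\Omega(E,F)$ is the class of
$$(-1)^mD_a(b)+(-1)^{mn+n}D_b(a)=(-1)^m[a,b].$$
For $\square(E)$ take $(b,k)=(a,h)$. Only one arrow $\omega$ occurs, and the holonomy is the class of $D_a(a)=\mathrm{sq}(a)$. Proposition 6.1 completes the proof. ∎

## 8. Homotopy liftings without projectives

Assume (A). Let $\mu\colon P\to\mathbf 1$ be good, for example a member of $\mathcal P$. Let $f,g\colon P\to\mathbf 1$ be closed maps of degrees $m,n$. Any two Ext classes can be written as $f\mu^{-1}$ and $g\mu^{-1}$ in this way. Put $e=(-1)^{(m-1)(n-1)}$.

A *lifting datum* consists of a chain map $\Gamma\colon Q\to P\otimes P$ and maps $\psi_f,\psi_g\colon Q\to P$ such that:

* the maps $(\mu\otimes1)\Gamma$ and $(1\otimes\mu)\Gamma$ are the same quasi-isomorphism $v\colon Q\to P$;
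* $\partial\psi_f=(f\otimes1-1\otimes f)\Gamma$ and $\mu\psi_f=0$, and likewise for $g$.

For a projective resolution $Q=P$, these are Volkov's homotopy liftings, normalized as in [VW, §4].

**Proposition 8.1.** *A lifting datum exists after adding a contractible summand to $P$. For every lifting datum,*
$$[f\mu^{-1},g\mu^{-1}]=(f\psi_g-e\,g\psi_f)(\mu v)^{-1},\qquad \mathrm{sq}(f\mu^{-1})=f\psi_f\,(\mu v)^{-1}\quad(m\text{ even}).$$

*Proof.* For existence, add to $P$ the complex $B_0=(\mathbf 1\xrightarrow{1}\mathbf 1)$ in degrees $0,1$. Extend $\mu$ by the identity in degree $0$, and extend $f,g$ by zero. Now $\mu$ is degreewise split, with acyclic kernel $K$.

The map $\mu\otimes1-1\otimes\mu\colon P\otimes P\to K$ is degreewise a projection onto a summand. So it has a kernel $Q_0$, and $Q_0\to P\otimes P$ is a quasi-isomorphism. On $Q_0$,
$$\mu(f\otimes1-1\otimes f)=f(1\otimes\mu-\mu\otimes1)=0.$$
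Hence $f\otimes1-1\otimes f$ restricts to a closed map $Q_0\to K$, and likewise for $g$. Since $K$ is acyclic, both maps become boundaries after composing with a suitable quasi-isomorphism $Q\to Q_0$. This gives a lifting datum.

For the formulas, choose cocycles $a,b\in A$ and maps $h,k\colon P\to J$ with $\partial h=uf-a\mu$ and $\partial k=ug-b\mu$. Since $\mu\psi_f=0$,
$$ug\psi_f=(\partial k)\psi_f\equiv(-1)^nk(f\otimes1-1\otimes f)\Gamma=-\bigl(e\,uf\cdot k+(-1)^nk\cdot uf\bigr)\Gamma.$$
Substitute $uf=\partial h+a\mu$. The terms containing $a$ add up to $-e\,\mathrm{ad}_a\,kv$, and
$$\mathrm{ad}_a\,k=(-1)^{m-1}(\partial D_a)k\equiv-D_a\,\partial k=D_a(b)\mu.$$
Therefore
$$ug\psi_f\equiv-e\,D_a(b)\mu v-\bigl(e\,\partial h\cdot k+(-1)^nk\cdot\partial h\bigr)\Gamma.\tag{13}$$
Combining (13) with the same formula for $uf\psi_g$ gives
$$u(f\psi_g-e\,g\psi_f)\equiv[a,b]\,\mu v+\partial(h\cdot k-e\,k\cdot h)\Gamma\equiv[a,b]\,\mu v.$$
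For $f=g$, $h=k$ and $m$ even, (13) reads $uf\psi_f\equiv D_a(a)\mu v+\partial(h\cdot h)\Gamma$. Both formulas now follow from (5). ∎

### Proof of part 4

Let $\mathcal P'$ be a second class as in (F). Represent two Ext classes by maps $f',g'\colon P'\to\mathbf 1$, with $\mu'\colon P'\to \mathbf 1$ in $\mathcal P'$. Choose $w\colon P\to P'$ such that $\mu=\mu'w$ is homotopic to a member of $\mathcal P$. Add $B_0$ to both complexes and extend $w$ by the identity.

A lifting datum $(\Gamma,\psi_f,\psi_g)$ for $f=f'w$ and $g=g'w$ gives the lifting datum $((w\otimes w)\Gamma,w\psi_f,w\psi_g)$ for $f'$ and $g'$. The two data produce the same fractions in Proposition 8.1. So $\mathcal P$ and $\mathcal P'$ define the same operations.

If $P$ is a projective power flat resolution, we may take $Q=P$ by [VW, §4]. The formula of Proposition 8.1 is then the definition of the bracket in [VW]. ∎

**Remark 8.2.** We recover [VW, Theorem 5.3] with its exact sign. The loop used there is the reverse of $\Omega(E,F)$, and $E$ is represented by a cocycle $f$ with $\langle E\rangle=\kappa_mf\mu_P^{-1}$. Since $\kappa_{m+n-1}\kappa_m\kappa_n=e$, part 3 says that their loop is represented by $-(-1)^me\,[f,g]=(-1)^m[g,f]$, which is their formula.

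## References

* **[FK]** D. Fiorenza, N. Kowalzig, *Brackets and products from centres in extension categories*, arXiv:2112.11552.
* **[GV]** M. Gerstenhaber, A. Voronov, *Homotopy G-algebras and moduli space operad*, Int. Math. Res. Not. (1995), 141–153.
* **[H]** R. Hermann, *Monoidal categories and the Gerstenhaber bracket in Hochschild cohomology*, Mem. Amer. Math. Soc. 243 (2016); arXiv:1403.3597.
* **[LV]** W. Lowen, M. Van den Bergh, *The $B_\infty$-structure on the derived endomorphism algebra of the unit in a monoidal category*, arXiv:1907.06026.
* **[MS]** J. McClure, J. Smith, *A solution of Deligne's Hochschild cohomology conjecture*, Contemp. Math. 293 (2002), 153–193.
* **[NVW]** C. Negron, Y. Volkov, S. Witherspoon, *$A_\infty$-coderivations and the Gerstenhaber bracket on Hochschild cohomology*, J. Noncommut. Geom. 14 (2020).
* **[NW]** M. Nielsen, C. Winges, *The presentable stable envelope of an exact category*, arXiv:2506.02598.
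* **[P]** L. Positselski, *Mixed Artin–Tate motives with finite coefficients*, Mosc. Math. J. 11 (2011), Appendix A.
* **[Sch]** S. Schwede, *An exact sequence interpretation of the Lie bracket in Hochschild cohomology*, J. reine angew. Math. 498 (1998), 153–172.
* **[Sh1]** B. Shoikhet, *Hopf algebras, tetramodules, and $n$-fold monoidal categories*, arXiv:0907.3335.
* **[Sh2]** B. Shoikhet, *Differential graded categories and Deligne conjecture*, arXiv:1303.2500.
* **[Sh3]** B. Shoikhet, *Graded Leinster monoids and generalized Deligne conjecture for 1-monoidal abelian categories*, arXiv:1504.02552.
* **[SW]** C. Schweigert, L. Woike, *Homotopy invariants of braided commutative algebras and the Deligne conjecture for finite tensor categories*, arXiv:2204.09018.
* **[VW]** Y. Volkov, S. Witherspoon, *Graded Lie structure on cohomology of some exact monoidal categories*, arXiv:2004.06225, version dated 30 July 2023.
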